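\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Moduli spaces of twisted sheaves via a spectral cover}
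\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a projective scheme over $\C$ and $p:Y\to X$ a projective bundle, locally trivial in the \'etale topology. Sheaves twisted by the Brauer class of $Y$ can be viewed as certain sheaves on $Y$, called $Y$-sheaves. The main theorem of Yoshioka's paper \cite{Y2} says that the $Y$-sheaves which are semi-stable with respect to a locally free $Y$-sheaf $G$ have a projective coarse moduli scheme. He proves it by adapting Simpson's construction of the moduli of ordinary sheaves. The theorem also follows from Simpson's construction for modules over a sheaf of algebras \cite[Thm.~4.7]{S1}, together with a proof of properness. Related constructions are due to Lieblich \cite{Li}, Hoffmann and Stuhler \cite{Ho-St}, and Nironi \cite{N}. The proofs of the general statement known to us all go through the classical construction a second time: boundedness, the Le Potier--Simpson estimate, the Hilbert--Mumford criterion, and the analysis of limits.

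In this paper, we show that none of these steps has to be repeated. The twisted moduli space is a closed subscheme of a moduli space of \emph{ordinary} semi-stable sheaves on another projective scheme $Z$. This gives Yoshioka's theorem in full (Theorem \ref{thm:main}): $X$ may be singular or non-reduced, and $G$ and the dimension of the sheaves are arbitrary. The one substantial input is the classical existence theorem for ordinary sheaves (Theorem \ref{thm:simpson}), of which we use only the statement. We use no result on moduli of twisted sheaves, of modules over an algebra, or of $G$-twisted semi-stable sheaves.

Here is the idea. A $Y$-sheaf is a module $F$ over an Azumaya algebra, hence a sheaf with finitely many non-commuting operators $s_0,\dots,s_N$. We combine them into one operator $\sum_i s_iu^i$, which depends on a parameter $u\in\PP^1$. A sheaf with a single operator is an ordinary sheaf on a spectral cover $Z\to X\times\PP^1$. If the factor $\PP^1$ is small for the polarization, then a subsheaf which varies with $u$ cannot destabilize. So the two notions of stability agree. Properness is a formal consequence of this agreement.

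In section \ref{sect:k3}, we also shorten the proof of the principal application in \cite{Y2}, the deformation type of the moduli spaces on a $K3$ surface. The strategy of deforming to a trivial Brauer class is Yoshioka's, and goes back to \cite{H-Sc}. We need only one small deformation, so that the surjectivity of the period map and the chain of local families used in \cite{Y2} are avoided. The proof of Theorem \ref{thm:main} does not depend on this section.

The spectral correspondence is taken from \cite{BNR} and \cite{S2}. When $X$ is a point, our functor is a variant of Van den Bergh's correspondence between representations of generalized Clifford algebras and Ulrich bundles \cite{VdB}. Krashen and Lieblich \cite{K-L} extended that correspondence to finite morphisms over a base, and its compatibility with stability over a point appears in \cite{CKM}. \'Alvarez-C\'onsul and King \cite{A-K} construct moduli by a stability preserving embedding of categories, in their case from sheaves to Kronecker modules. Lemma \ref{lem:slope} is a known estimate (cf.\ \cite[sect.~3]{S1}, \cite[Prop.~2.1]{Ho-St}), and the modification of lattices in Proposition \ref{prop:closed} comes from Langton \cite{La}. To our knowledge, the reduction of twisted moduli to ordinary moduli by Propositions \ref{prop:stability} and \ref{prop:closed} is new.

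\section{Twisted sheaves}

Notation: Schemes are noetherian over $\C$. Sheaves and modules are coherent unless we say otherwise. We fix a projective scheme $X$ with an ample line bundle $\cO_X(1)$. A subscript denotes base change.

\subsection{Sheaves on a projective bundle}

\begin{lem}\label{lem:pullback}
Let $q:U\times\PP^s\to U$ be the projection and $W$ a sheaf on $U\times\PP^s$.
\begin{enumerate}
\item $W$ is a pull-back from $U$ if and only if $\mathbf Rq_*(W(-j))=0$ for $1\le j\le s$. In that case $W=q^*q_*W$.
\item Suppose that $U$ is a $T$-scheme and $W$ is $T$-flat. If $W_t$ is a pull-back for a point $t\in T$, then so is $W$ over a neighborhood of $U_t$.
\end{enumerate}
\end{lem}

\begin{proof}
The vanishing in (1) is clearly necessary. If it holds, then Beilinson's resolution of the diagonal gives $q^*\mathbf Rq_*W\cong W$, and so $q^*q_*W\cong W$. In (2), flatness gives $\mathbf Rq_*(W(-j))\otimes^{\mathbf L}_{\cO_T}k(t)\cong\mathbf Rq_*(W_t(-j))=0$, and we apply Nakayama's lemma.
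\end{proof}

\begin{defn}
A sheaf $E$ on $Y$ is a \emph{$Y$-sheaf} if, in each local trivialization $Y_U\cong U\times\PP^s$, it has the form $p^*E_U\otimes\cO_{\PP^s}(1)$.
\end{defn}

By Lemma \ref{lem:pullback} (2), a flat family of $Y$-sheaves over $T$ is the same as a $T$-flat $Y_T$-sheaf. We fix a locally free $Y$-sheaf $G$ of positive rank and set $\cA:=p_*\mathcal End(G)^{\mathrm{op}}$.

\begin{lem}\label{lem:morita}
For every $T$, the functor $E\mapsto p_*(G^\vee\otimes E)$ is an exact equivalence from $Y_T$-sheaves to $\cA_T$-modules. It respects base change and $T$-flatness.
\end{lem}

\begin{proof}
Its left adjoint is $F\mapsto G\otimes_{p^*\cA}p^*F$, and all assertions can be checked in a local trivialization. There the functor is $E_U\mapsto G_U^\vee\otimes E_U$, which is the Morita equivalence for a matrix algebra.
\end{proof}

\subsection{Sheaves on a spectral cover}

Let $q:X\times\PP^1\to X$ be the projection and $u_0,u_1$ homogeneous coordinates on $\PP^1$. We write $\cO(x,y):=\cO_X(x)\boxtimes\cO_{\PP^1}(y)$. Choose $k,N\ge1$ and sections $s_0,\dots,s_N$ which generate $\cA(k)$ as an $\cO_X$-module, and put
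\begin{equation}
\theta:=\sum_{i=0}^N s_i\,u_0^iu_1^{N-i}\in H^0(q^*\cA\otimes\cO(k,N)).
\end{equation}
Since $\cO(k,N)$ is ample, $\bigoplus_{j\ge0}H^0(q^*\cA\otimes\cO(jk,jN))$ is a finite module over the noetherian ring $\bigoplus_{j\ge0}H^0(\cO(jk,jN))$. Hence $\theta$ satisfies a monic equation
\[
f(\theta)=\theta^\nu+c_1\theta^{\nu-1}+\dots+c_\nu=0,\qquad c_j\in H^0(\cO(jk,jN)).
\]
Let $Z$ be the subscheme of the total space of $\cO(k,N)$ defined by $f$. It is finite over $X\times\PP^1$, and therefore projective. By taking direct images, we identify sheaves on $Z$ with pairs
\[
(W,\ \varphi:W\to W(k,N)),\qquad f(\varphi)=0,
\]
where $W$ is a sheaf on $X\times\PP^1$. Subsheaves on $Z$ are the $\varphi$-invariant subsheaves of $W$. Dimension, purity and cohomology are those of $W$.

\begin{defn}
For an $\cA_T$-module $F$, let $\Phi(F)$ be the sheaf $(q^*F,\theta)$ on $Z_T$.
\end{defn}

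\begin{lem}\label{lem:Phi}
The functor $\Phi$ is exact, fully faithful and compatible with base change. $F$ is $T$-flat if and only if $\Phi(F)$ is. A subsheaf $F'\subset F$ is an $\cA_T$-submodule if and only if $q^*F'$ is $\theta$-invariant.
\end{lem}

\begin{proof}
The morphism $q$ is faithfully flat, the functor $q^*$ is fully faithful, and
\begin{equation}\label{eq:coeff}
\Hom(q^*F_1,(q^*F_2)(k,N))=\bigoplus_i\Hom(F_1,F_2(k))\,u_0^iu_1^{N-i}.
\end{equation}
Comparing coefficients, we see that the pull-back of a homomorphism commutes with $\theta$ exactly when the homomorphism commutes with every $s_i$, that is, when it is $\cA_T$-linear. For the last claim, use \eqref{eq:coeff} with $F_1=F'$ and $F_2=F/F'$.
\end{proof}

\section{Moduli of twisted sheaves}

\subsection{Definition of the stability}

For a sheaf $F$ of dimension $d$ on a polarized projective scheme, we write its Hilbert polynomial as
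\[
P_F(m)=\frac{a(F)}{d!}\,\overline P_F(m),\qquad
\overline P_F(m)=m^d+\mu(F)m^{d-1}+\cdots,
\]
with $\mu(F):=0$ if $d=0$. The multiplicity $a(F)$ is a positive integer. Polynomials are compared by their values at $m\gg0$.

\begin{defn}
An $\cA$-module $F$ is \emph{semi-stable} (resp.\ \emph{stable}) if it is pure and $\overline P_{F'}\le\overline P_F$ (resp.\ $\overline P_{F'}<\overline P_F$) for every $\cA$-submodule $0\ne F'\subsetneq F$. A $Y$-sheaf $E$ is \emph{$G$-twisted (semi-)stable} if $F=p_*(G^\vee\otimes E)$ is (semi-)stable. We call $P_F$ the \emph{$G$-twisted Hilbert polynomial} of $E$.
\end{defn}

By Lemma \ref{lem:morita}, this is the notion of \cite{Y2}. Two semi-stable objects are $S$-equivalent if the direct sums of their Jordan--H\"older factors are isomorphic.

\begin{thm}\label{thm:main}
The functor of flat families of $G$-twisted semi-stable $Y$-sheaves with $G$-twisted Hilbert polynomial $h$ is corepresented by a projective scheme $\overline M{}^h$. The closed points of $\overline M{}^h$ are the $S$-equivalence classes of such sheaves, and the stable sheaves form an open subset.
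\end{thm}

We deduce this from the following theorem on ordinary sheaves.

\begin{thm}[{\cite[Thm.~1.21]{S1}, \cite[sect.~4.3]{H-L}}]\label{thm:simpson}
Let $(Z,L)$ be a polarized projective scheme and $P$ a polynomial. Take $m\gg0$ and set $V:=\C^{P(m)}$.
\begin{enumerate}
\item For a flat family $\cW$ over $T$ of semi-stable sheaves with Hilbert polynomial $P$, the direct image of $\cW\otimes L^m$ on $T$ is locally free and compatible with base change. Families together with an isomorphism of this bundle with $V\otimes\cO_T$ are represented by an open subscheme $\mathfrak Q$ of a quot-scheme.
\item There is a good quotient $\mathfrak Q\to\overline M_Z(P)$ by $GL(V)$. It is a projective scheme whose closed points are the $S$-equivalence classes. The stable sheaves form an open subset, over which $\mathfrak Q$ is a principal $PGL(V)$-bundle.
\end{enumerate}
The same holds for a projective morphism over a base of finite type over $\C$.
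\end{thm}

\subsection{Construction of the moduli space}

Let $d$ be the degree of $h$ and $a/d!$ its leading coefficient. We fix an integer
\begin{equation}\label{eq:n}
n>kda,
\end{equation}
and we polarize $X\times\PP^1$ by $\cO(n,1)$ and $Z$ by its pull-back $L$. An $\cA$-module $F$ is pure of dimension $d$ if and only if $\Phi(F)$ is pure of dimension $d+1$, and
\begin{equation}\label{eq:hilb}
P_{\Phi(F)}(m)=(m+1)P_F(nm),\qquad \mu(\Phi(F))=1+\frac{\mu(F)}n.
\end{equation}
In particular, for modules of dimension $d$, we have $\overline P_{F'}\le\overline P_F$ if and only if $\overline P_{\Phi(F')}\le\overline P_{\Phi(F)}$.

\subsubsection{Comparison of the stability}

\begin{lem}\label{lem:slope}
If $F$ is a semi-stable $\cA$-module of dimension $d$, then $\mu(F')\le\mu(F)+kd$ for every $\cO_X$-submodule $F'\ne0$.
\end{lem}

\begin{proof}
We may assume that $F'$ is the first step of the Harder--Narasimhan filtration of the $\cO_X$-module $F$, since this maximizes $\mu$. The $\cA$-submodule $\cA F'\subset F$ is a quotient of the semi-stable sheaf $F'(-k)^{\oplus(N+1)}$. Hence $\mu(F')-kd\le\mu(\cA F')\le\mu(F)$.
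\end{proof}

\begin{lem}\label{lem:key}
Let $F$ be a pure sheaf of dimension $d$ on $X$. Let $W\ne0$ be a saturated subsheaf of $q^*F$, that is, $Q:=q^*F/W$ is zero or pure of dimension $d+1$. Then there is a subsheaf $0\ne F'\subset F$ such that
\[
W=q^*F'\qquad\text{or}\qquad\mu(W)\le1+\frac{\mu(F')}n-\frac1{a(F)}.
\]
\end{lem}

\begin{proof}
Since $\mathbf Rq_*((q^*F)(0,-1))=0$, we have $q_*(W(0,-1))=0$ and
\[
C:=R^1q_*(W(0,-1))\cong q_*(Q(0,-1)).
\]
If $C=0$, then the first case holds by Lemma \ref{lem:pullback}. Suppose that $C\ne0$. Then the evaluation map $q^*C\to Q(0,-1)$ is non-zero, so $\dim C\ge d$ by the purity of $Q$. As $C$ is supported on the support of $F$, we get $\dim C=d$.

Choose $u\in\PP^1$ such that $X\times\{u\}$ contains no associated point of $W$ or $Q$, and set $F':=W|_{X\times\{u\}}$. Then $F'\subset F$, and
\[
\chi(W(x,y))-\chi(W(x,y-1))=P_{F'}(x),\qquad\chi(W(x,-1))=-P_C(x).
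\]
Therefore
\[
P_W(m)=(m+1)P_{F'}(nm)-P_C(nm).
\]
Since $P_W$ has degree $d+1$, we have $F'\ne0$. The two top coefficients give
\[
\mu(W)=1+\frac{\mu(F')}n-\frac{a(C)}{a(F')}.
\]
Finally, $a(C)\ge1$ and $a(F')\le a(F)$.
\end{proof}

\begin{prop}\label{prop:stability}
Let $F$ be an $\cA$-module of dimension $d$ with $a(F)\le a$.
\begin{enumerate}
\item $F$ is semi-stable (resp.\ stable) if and only if $\Phi(F)$ is.
\item If $F$ is semi-stable, then every subsheaf $W\subset\Phi(F)$ with $\overline P_W=\overline P_{\Phi(F)}$ is $\Phi(F')$ for a submodule $F'\subset F$.
\item Two such semi-stable modules are $S$-equivalent if and only if their images under $\Phi$ are.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Phi(F)$ is (semi-)stable, then so is $F$, by \eqref{eq:hilb}. Conversely, let $F$ be semi-stable and $W\ne0$ a saturated subsheaf of $\Phi(F)$. In the second case of Lemma \ref{lem:key}, Lemma \ref{lem:slope} and \eqref{eq:n} give
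\[
\mu(W)\le1+\frac{\mu(F)+kd}n-\frac1a<\mu(\Phi(F)).
\]
In the first case, $F'$ is an $\cA$-submodule by Lemma \ref{lem:Phi}. Thus $W=\Phi(F')$ and $\overline P_W\le\overline P_{\Phi(F)}$, with equality only if $\overline P_{F'}=\overline P_F$. A non-saturated subsheaf has strictly smaller $\overline P$ than its saturation. This proves (1) and (2). It follows that $\Phi$ takes Jordan--H\"older filtrations to Jordan--H\"older filtrations. Since $\Phi$ is fully faithful, we get (3).
\end{proof}

\subsubsection{A closed subscheme of $\mathfrak Q$}

We set $P(m):=(m+1)h(nm)$.

\begin{prop}\label{prop:closed}
Let $T$ be of finite type, and $\cW$ a flat family over $T$ of semi-stable sheaves on $Z$ with Hilbert polynomial $P$. There is a closed subscheme $T_\cA\subset T$ such that a morphism $T'\to T$ factors through $T_\cA$ if and only if $\cW_{T'}\cong\Phi(\cF)$ for an $\cA_{T'}$-module $\cF$.
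\end{prop}

\begin{proof}
Step 1 (The condition is locally closed): By Lemma \ref{lem:pullback} and the properness of $X$, the points $t$ for which the underlying sheaf of $\cW_t$ is a pull-back by $q$ form an open set $T_0$. Over $T_0$ we have $\cW=(q^*\cF,\varphi)$ with $\cF$ flat. By \eqref{eq:coeff}, $\varphi$ amounts to $N+1$ homomorphisms $\cF(-k)\to\cF$. They make $\cF$ a module over the tensor algebra $\mathcal T$ of $\cO_X(-k)^{\oplus(N+1)}$.

The sections $s_i$ give a presentation $\cA=\mathcal T/\mathcal I$. The condition on $T'$ is that it maps to $T_0$ and that $\mathcal I$ annihilates $\cF_{T'}$. The vanishing of a homomorphism from a coherent sheaf to a flat coherent sheaf with proper support is represented by a closed subscheme of the base \cite[7.7.8]{EGA}. Applying this to $\mathcal I'\otimes\cF\to\cF$ for all coherent $\mathcal I'\subset\mathcal I$ and intersecting, we obtain $T_\cA$ as a closed subscheme of $T_0$.

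Step 2 ($T_\cA$ is closed in $T$): Let $t$ be a closed point in the closure of $T_\cA$. Choose a discrete valuation ring $R$, with residue field $\C$, uniformizer $z$ and fraction field $K$, and a morphism $\Spec R\to T$ which sends the generic point into $T_\cA$ and the closed point to $t$. Write $\cW_K=\Phi(F_K)$.

By a lattice we mean a coherent $\cA_R$-submodule $\cF\subset F_K$ with $\cF[1/z]=F_K$. Any coherent extension of $F_K$ inside $F_K$ generates a lattice. After multiplying it by a power of $z$, we have $\Phi(\cF)\subset\cW_R$. Since $\cW_R$ is noetherian, we may take a lattice $\cF$ which is maximal with this property. It is $R$-flat, so $F:=\cF/z\cF$ has Hilbert polynomial $h$. Consider the induced map $\psi:\Phi(F)\to\cW_t$. We claim that
\begin{equation}\label{eq:nonzero}
\psi|_{\Phi(F')}\ne0\quad\text{for every submodule }0\ne F'\subset F.
\end{equation}
Otherwise the inverse image $\cF'\subset\cF$ of $F'$ satisfies $\Phi(\cF')\subset z\cW_R$, and the lattice $z^{-1}\cF'\supsetneq\cF$ contradicts the maximality.

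The maximal subsheaf of $F$ of dimension less than $d$ is an $\cA$-submodule. It vanishes by \eqref{eq:nonzero} and the purity of $\cW_t$. Suppose that some submodule $F'$ has $\overline P_{F'}>\overline P_F$, and take one of least multiplicity. Then $F'$ is semi-stable, and so is $\Phi(F')$ by Proposition \ref{prop:stability}. As $\overline P_{\Phi(F')}>\overline P_{\cW_t}$, we get $\Hom(\Phi(F'),\cW_t)=0$, contrary to \eqref{eq:nonzero}. Hence $F$ is semi-stable.

Now $\psi$ is a map between semi-stable sheaves with the same Hilbert polynomial. If its kernel is non-zero, then it has the same $\overline P$ as $\Phi(F)$, and so it is of the form $\Phi(F')$ by Proposition \ref{prop:stability} (2). This is excluded by \eqref{eq:nonzero}. Thus $\psi$ is injective, hence an isomorphism, and $t\in T_\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathfrak Q$ as in Theorem \ref{thm:simpson} for $(Z,L,P)$. Proposition \ref{prop:closed}, applied to the universal family, gives a closed subscheme $\mathfrak Q_\cA$. It is $GL(V)$-invariant by its universal property. Let $\overline M{}^h\subset\overline M_Z(P)$ be its scheme-theoretic image, which is a projective scheme. Since taking $GL(V)$-invariants is exact, $\mathfrak Q_\cA\to\overline M{}^h$ is a good quotient.

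By Lemmas \ref{lem:morita} and \ref{lem:Phi} and Proposition \ref{prop:stability}, $\mathfrak Q_\cA$ represents the families of $Y$-sheaves in the theorem, together with a frame of the bundle in Theorem \ref{thm:simpson} (1). Frames exist Zariski locally, and two of them differ by an element of $GL(V)$. So natural transformations from the moduli functor to a scheme are the same as invariant morphisms from $\mathfrak Q_\cA$ to that scheme. Therefore $\overline M{}^h$ corepresents the functor. The remaining assertions follow from Theorem \ref{thm:simpson} (2) and Proposition \ref{prop:stability}.
\end{proof}

\begin{rem}\label{rem:relative}
Let $X$ be flat and projective over an affine base of finite type over $\C$, and $\cA$ an Azumaya algebra on $X$. Then $s_i$, $f$ and $Z$ can be chosen globally, and the same $n$ serves for all fibers. Proposition \ref{prop:stability} applies to each closed fiber. The proof of Proposition \ref{prop:closed} is unchanged, with products taken over the base. So we obtain a relative moduli scheme which is projective over the base. Its fibers are the moduli schemes of the fibers, because invariants commute with base change in characteristic $0$.
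\end{rem}

\section{Twisted sheaves on a projective $K3$ surface}\label{sect:k3}

\subsection{Basic properties}

Let $X$ be a projective $K3$ surface, $H$ a primitive ample class and $g:=\rk G$. For a $Y$-sheaf $E$ with $\cA$-module $F$, one sets
\[
v_G(E):=\frac{\ch(F)}{\sqrt{\ch(\cA)}}\sqrt{\td_X}=(r,\zeta,b),\qquad
\langle v_G(E)^2\rangle:=(\zeta^2)-2rb.
\]
Here $r=\rk E$, and $\langle v_G(E)^2\rangle=-\chi(E,E)$ by Riemann--Roch. Serre duality \cite[Prop.~3.5]{Ho-St} says that composition and the trace give perfect pairings
\begin{equation}\label{eq:serre}
\Ext^i_\cA(F,F)\times\Ext^{2-i}_\cA(F,F)\to H^2(X,\cO_X).
\end{equation}
In particular $\langle v_G(E)^2\rangle\ge-2$ if $E$ is simple.

We recall the integral structure of \cite{H-St}. Since $H^3(X,\Z)=0$, the twisting cocycle is a coboundary of continuous functions. Rescaling transition matrices by these functions turns locally free twisted sheaves into topological vector bundles. By resolutions, every $E$ then has a topological $K$-class $E^{\mathrm{top}}$. Put $B:=c_1(G^{\mathrm{top}})/g$. On a surface we have $\ch((G^{\mathrm{top}})^\vee)/\sqrt{\ch(\cA)}=e^{-B}$, so
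\[
v_G(E)=e^{-B}\ch(E^{\mathrm{top}})\sqrt{\td_X}\in e^{-B}H^*(X,\Z).
\]
A \emph{Mukai vector} is an element $(r,\zeta,b)$ of this lattice with $\zeta\in\NS(X)_\Q$, and primitivity refers to this lattice. Replacing $G$ by $G'$ multiplies all Mukai vectors by $e^{B-B'}$, where $B-B'\in\NS(X)_\Q$.

Let $E_0$ be a $Y$-sheaf of least positive rank $r_0$. Passing to the double dual, we take it locally free. It is simple, as its non-zero endomorphisms are injective. Every rank is a multiple of $r_0$, because the generic stalk of $\cA$ is a central simple algebra.

\begin{defn}[\cite{Y2}]
Let $v$ be a Mukai vector of rank $r>0$, and $l:=r/r_0$. The polarization $H$ is \emph{general} if there is no $\eta\in\NS(X)$ with $(\eta,H)=0$ and $0<-(\eta^2)\le l^2(\langle v^2\rangle+2l^2)/4$.
\end{defn}

The next lemma is the usual wall computation (cf.\ \cite[sect.~4.C]{H-L}).

\begin{lem}\label{lem:general}
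Let $v$ be primitive of positive rank and $H$ general. For a $Y$-sheaf $E$ with $v_G(E)=v$, $G$-twisted semi-stability is equivalent to $G$-twisted stability, and also to $G'$-twisted semi-stability for any other $G'$.
\end{lem}

\begin{proof}
Each condition implies that $E$ is torsion free and semi-stable for the slope $(\zeta,H)/r$. Assuming this, we only have to test saturated subsheaves $E'$ of the same slope, with $v':=v_G(E')=(r',\zeta',b')$ and $0<r'<r$.

Refine $0\subset E'\subset E$ to a filtration with slope stable factors of that slope. There are at most $l$ factors, and they are simple. Let $v_i=(r_i,\zeta_i,b_i)$ be their Mukai vectors. The classes $\delta_i:=\zeta_i/r_i-\zeta/r$ lie in the negative definite space $H^\perp\subset\NS(X)_\Q$, and
\[
-\sum_ir_i(\delta_i^2)=\frac{\langle v^2\rangle}r-\sum_i\frac{\langle v_i^2\rangle}{r_i}\le\frac{\langle v^2\rangle+2l^2}r.
\]
The class $w:=\zeta'-r'\zeta/r$ is the sum of $r_i\delta_i$ over the factors of $E'$, and $-w$ is the sum over the other factors. The Cauchy--Schwarz inequality gives
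\[
-(w^2)\Big(\frac1{r'}+\frac1{r-r'}\Big)\le-\sum_ir_i(\delta_i^2),
\qquad\text{so}\qquad -(w^2)\le\frac{\langle v^2\rangle+2l^2}4.
\]
But $lw=l\,c_1(E'^{\,\mathrm{top}})-(r'/r_0)\,c_1(E^{\mathrm{top}})$ is integral. Since $H$ is general, $w=0$.

Thus $v'/r'-v/r=(0,0,c)$, and $c\ne0$ because $v$ is primitive. The $G$-twisted Hilbert polynomials of $E'$ and $E$, divided by the ranks, differ by $gc$. The number $c$ does not change when the Mukai vectors are multiplied by $e^{B-B'}$.
\end{proof}

\subsection{Existence of stable sheaves}

Let $M_H^{Y,G}(v)$ be the moduli space of $G$-twisted stable $Y$-sheaves with Mukai vector $v$.

\begin{thm}\label{thm:k3}
Let $v$ be a primitive Mukai vector of positive rank and $H$ a general polarization. Then $M_H^{Y,G}(v)$ is non-empty if and only if $\langle v^2\rangle\ge-2$. In that case it is an irreducible symplectic manifold deformation equivalent to $\Hilb_X^{\langle v^2\rangle/2+1}$ (a point if $\langle v^2\rangle=-2$).
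\end{thm}

As in \cite{Y2}, we take as known the case of ordinary sheaves, $Y=X$ and $G=\cO_X$ \cite[Thm.~8.1]{Y1}.

\begin{proof}
Stable sheaves are simple, so we may assume that $\langle v^2\rangle\ge-2$. Write $v=(r,\zeta,b)$.

Step 1 (Choice of $G$): By Lemma \ref{lem:general}, we are free to change $G$. Start with $G=E_0$. Choose $j\ge2$ with $j\zeta/r\in\NS(X)$, and set $D:=mH-j\zeta/r$ with $m\gg0$. Then $\Ext^1(E_0(D),E_0)=0$, and $\cO_X(D)$ is generated by $j+1$ linearly independent sections. They define an exact sequence
\[
0\to G'\to E_0^{\oplus(j+1)}\to E_0(D)\to0
\]
with $\Hom(E_0,G')=0$. An endomorphism of $G'$ extends to the middle term and induces a scalar on $E_0(D)$. After subtracting this scalar, the extension factors through $G'$, and so it vanishes. Thus $G'$ is simple. Passing to $G'$ replaces $\zeta$ by $\zeta+rD/j=(rm/j)H$. Hence we may assume that $H^0(\cA)=\C$ and $\zeta=cH$ with $c\in\Q$.

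Step 2 (A smooth family of moduli spaces): Take an algebraic family of polarized $K3$ surfaces $(\mathcal X,\mathcal H)\to T$ with fiber $(X,H)$ at $0\in T$, such that $T$ is smooth and the period map to the period domain of $H^\perp$ is a local isomorphism \cite[Chap.~5, 6]{H}. The obstructions to deforming $\cA$ along with $X$ lie in $H^2(\cA/\cO_X)$. This space is dual to the space of trace free sections of $\cA$, which is zero. By Grothendieck's existence theorem and Artin approximation, $\cA$ extends to an Azumaya algebra on $\mathcal X$ after we replace $T$ by an affine \'etale neighborhood of $0$.

Let $M\to T$ be the open and closed part of the relative moduli scheme (Remark \ref{rem:relative}) on which the Mukai vector is $(r,c\mathcal H_t,b)$. It is projective over $T$, and $M_0=M_H^{Y,G}(v)$ by Lemma \ref{lem:general}.

We check smoothness along $M_0$ by the Mukai--Artamkin trace argument (cf.\ \cite[sect.~4.5]{H-L}). Let $\cF$ be a deformation of $F\in M_0$ over an Artinian $T$-scheme, and consider a small extension of that scheme. Resolve $\cF$ by a two-term complex of locally projective modules. Lift this complex over affine open sets, and lift the gluing maps. The failure to glue is a class in $\Ext^2_\cA(F,F)$. If this class vanishes, then the complex lifts, and so does $\cF$. Its trace is the obstruction to lifting the determinant of the underlying sheaf of $\cF$. Since $c_1(F)=gcH$ and $H^1(\cO_X)=0$, this determinant is a power of $\mathcal H$, and so the trace is zero. As $F$ is simple, the trace is injective on $\Ext^2_\cA(F,F)$ by \eqref{eq:serre}. Hence $\cF$ lifts. After shrinking $T$, we may assume that $T$ is connected and that $M\to T$ is smooth and projective.

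Step 3 (A nearby untwisted fiber): Identify a small ball $\Delta\subset T$ around $0$ with an open subset of the period domain, and $H^2(\mathcal X_t,\Z)$ with $\Gamma:=H^2(X,\Z)$ for $t\in\Delta$. The hyperplanes $\eta^\perp$ with
\[
\eta\in\Gamma\cap H^\perp,\qquad0<-(\eta^2)\le r^2(\langle v^2\rangle+2r^2)/4,
\]
are locally finite in the period domain. Choose a non-empty open set $\Delta'\subset\Delta$ which misses them.

Take a non-zero vector of $H^\perp\subset\Gamma_{\mathbb R}$ which is orthogonal to a period in $\Delta'$. It has negative square. Moving it by positive scalars and by isometries of $H^\perp$ near the identity, we get an open cone in $H^\perp$, each vector of which is orthogonal to some period in $\Delta'$. An open cone contains arbitrarily large balls, so this cone contains the orthogonal projection of $B+\gamma$ for some $\gamma\in\Gamma$. Thus $gB+g\gamma\in\NS(\mathcal X_t)$ for some $t\in\Delta'$.

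The class of $\cA_t$ in $H^2(\mathcal X_t,\mu_g)=\Gamma/g\Gamma$ is constant on $\Delta$, and up to sign it is $gB \bmod g$. At our point $t$ it therefore comes from a line bundle. By the Kummer sequence, $\cA_t=\mathcal End(G_t)^{\mathrm{op}}$ for an ordinary vector bundle $G_t$ with $c_1(G_t)\equiv gB \bmod g$. So $M_t$ parametrizes ordinary $G_t$-twisted semi-stable sheaves, whose usual Mukai vector is $e^{c_1(G_t)/g}v$. This vector is integral and primitive, with square $\langle v^2\rangle$, and $\mathcal H_t$ is general for it by the choice of $\Delta'$. By Lemma \ref{lem:general}, we may replace $G_t$ by $\cO_{\mathcal X_t}$.

The case of ordinary sheaves now shows that $M_t$ is non-empty and deformation equivalent to $\Hilb_X^{\langle v^2\rangle/2+1}$. By Step 2, so is $M_0$. If its dimension is positive, then $M_0$ is simply connected with $h^{2,0}=1$, and Mukai's $2$-form, given by \eqref{eq:serre} with $i=1$, is non-degenerate. Hence $M_0$ is an irreducible symplectic manifold.
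\end{proof}

\end{document}
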